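\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\Nl}{\mathsf{N}}
\newcommand{\Keep}{\mathsf{Keep}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Provable Parameter Transfer for Quantum Approximate Optimization\\
of Weighted MaxCut on Graphs with Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parameters of the quantum approximate optimization algorithm (QAOA) are routinely
transferred from unweighted to weighted MaxCut. Beyond depth one, this practice has
been justified only for regular graphs of large girth and for ensembles that are
symmetric under all permutations of the vertices. We remove these restrictions. For
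an arbitrary graph with independent weights, none of which dominates its endpoints,
we give an explicit rule under which the depth-$p$ objective equals the unweighted
large-degree objective up to a normalization and an explicit error. For centered
i.i.d.\ weights with finite fourth moment and minimum degree $D$, the error is
$p^{O(p)}/D$ at bounded angles, and the order in $D$ is sharp. On every regular graph
of large degree with centered i.i.d.\ weights having all moments, the transferred
parameters asymptotically match instance-by-instance optimization over any bounded
range of rescaled angles. Published depth-17 parameters give a limiting approximation
ratio above $0.943$ on all such graphs, and a recent theorem on the
Sherrington--Kirkpatrick model then implies that one parameter vector reaches
$1-\epsilon$. On dense random graphs with positive weights, the earlier rules
asymptotically lose to a random cut at depth one, whereas the new rule approaches the
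optimal gain over a random cut as the depth grows.
\end{abstract}

\section{Introduction}

The quantum approximate optimization algorithm (QAOA)~\cite{fgg} prepares a
parameterized quantum state whose measurement outcomes are meant to be good solutions
of a combinatorial problem. Searching for its $2p$ parameters can cost far more than
running the final circuit. It is therefore useful to know when parameters found once
can be reused~\cite{brandao}.

Shaydulin, Lotshaw, Larson, Ostrowski and Humble~\cite{source} proposed to transfer a
single parameter vector from unweighted to weighted MaxCut by rescaling with the mean
absolute weight and the average degree. Their evidence was numerical, with $p\le3$ and
at most 20 vertices. Sureshbabu et al.~\cite{suresh} replaced the mean by the root
mean square. They proved this rule correct in expectation for i.i.d.\ weights on
regular graphs of girth greater than $2p+1$, at fixed $p$ and in the limit of infinite
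degree, and they proved concentration at $p=1$. Depth one is studied further
in~\cite{vij}. The common limiting landscape is that of the Sherrington--Kirkpatrick
(SK) model~\cite{fggz,bfmvz}. It is shared by other permutation-symmetric
ensembles~\cite{bgmz}, and finite-size bounds and expansions are known on the complete
graph with Gaussian weights~\cite{decouple,finite}. A recent preprint~\cite{openai}
proves that its supremum tends to the Parisi constant as $p\to\infty$. The proofs for
general $p$ use either a light cone that is a tree or full permutation symmetry. They
do not cover lattices, hypercubes, a fixed dense graph with missing edges, or an
irregular network.

In this work we prove parameter transfer with no assumption on girth, regularity or
symmetry. Theorem~\ref{thm:main} gives the objective at finite size and any depth, for
weights that need not be identically distributed. On graphs of large girth it also
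covers deterministic weights. Theorem~\ref{thm:opt} treats the quantity measured
in~\cite{source}, the gap between transferred and directly optimized parameters, and
also bounds the gap to the exact optimum. Theorem~\ref{thm:dense} shows that on dense
graphs with positive weights the rules of~\cite{source,suresh} fail and ours does not.

The main new tool is Proposition~\ref{prop:cover}. It says that after averaging over
the weights, QAOA can barely distinguish a graph from its covering tree, even if the
light cone is the whole graph. The proof combines a circuit version of the
irreducible-path expansion of Chen and Lucas~\cite{chenlucas} with a telescoping along
self-avoiding walks in the spirit of Weitz~\cite{weitz}. All results are analytical,
and the proofs are in Appendix~\ref{app}.

\section{Methods}

\subsection{Setup}

Let $G=(V,E)$ be a simple graph on $n$ vertices with real weights $w_e$ and total
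weight $W$. For $e=ij$ write $Z_e=Z_iZ_j$. The MaxCut Hamiltonian is
$C_w=\frac12\sum_e w_e(1-Z_e)$. Given \emph{couplings} $J_e$ and parameters
$\theta=(\bm\beta,\bm\gamma)\in\mathbb R^{2p}$, the QAOA state is
\begin{equation}
e^{-i\beta_pB}e^{-i\gamma_pC_J}\cdots e^{-i\beta_1B}e^{-i\gamma_1C_J}
|+\rangle^{\otimes n},\qquad B=\sum_jX_j .
\end{equation}
The choice $J=w/\rho$ is ordinary QAOA with $\bm\gamma$ rescaled by $1/\rho$. We write
$\ev{\cdot}$ for the expectation in this state and $\E$ for the average over random
weights and couplings. As in~\cite{source}, the approximation ratio is
$r=(\ev{C_w}-\mathcal C_{\min})/(\mathcal C_{\max}-\mathcal C_{\min})$. We set
\begin{equation}
F_e=-\ev{Z_e},\qquad \Lambda=\max\Big(1,\sum_l|\gamma_l|\Big),\qquad
K=(5\Lambda)^{4p+6},\qquad \tau(x)=x^2\min(x^2,1).
\end{equation}

The landscape to be transferred is the unweighted one. On the $(D+1)$-regular tree
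with all couplings equal to $D^{-1/2}$, let
\begin{equation}\label{eq:nu}
\nu_p(\theta)=\lim_{D\to\infty}\tfrac12\sqrt D\,F_e .
\end{equation}
Basso et al.~\cite{bfmvz} show that this limit exists and equals the limiting QAOA
energy per spin of the SK model. They also tabulate optimized parameters (our
$\bm\gamma$ is twice theirs). The Parisi constant is
\[
P_*=\lim_{n\to\infty} n^{-3/2}\,\E\max_{z\in\{\pm1\}^n}\sum_{i<j}g_{ij}z_iz_j
=0.76316\ldots,
\]
where the $g_{ij}$ are independent standard Gaussians.

\subsection{Objective landscapes with weights}

Call a function $f$ of the couplings \emph{$M$-smooth} if
$|\partial^\alpha f|\le M\Lambda^{|\alpha|}$ everywhere, for every multi-index
$\alpha$ including $\alpha=0$. We describe the landscape first on trees and then on
generic graphs.

\subsubsection{Tree}

Let $0<\delta\le1$. A rooted tree of depth $m$ with independent couplings is
\emph{$\delta$-balanced} if two conditions hold. Every edge has
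$s_e:=\E J_e^2\le\delta$ and $\E\tau(J_e)\le\delta s_e$. At every vertex of depth less
than $m$, the $s_e$ of the edges to its children sum to a number in $[1-\delta,1]$.

\begin{proposition}\label{prop:tree}
Join the roots of two independent $\delta$-balanced trees of depth $p$ by an edge $e$
with coupling $x$. Then $\psi(x)=\E F_e$ is odd and $1$-smooth, and
\[
|\psi'(x)-2\nu_p|\le 8\Lambda^{2p+3}\delta+2\Lambda^3\min(x^2,1).
\]
Moreover, $\nu_p$ is continuous in $\theta$ and $|2\nu_p|\le\Lambda$.
\end{proposition}

Thus the shape of the tree and the laws of the couplings matter little, provided the
squared couplings at each vertex sum to about one.

\subsubsection{Generic graph}

Now let all pairs of vertices carry independent couplings, some of which may be
identically zero. Assume that each has mean zero or a symmetric law, and put,
respectively,
\[
\varepsilon_e=\tfrac12\Lambda^2\,\E J_e^2\qquad\text{or}\qquad
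\varepsilon_e=\E\min(\tfrac12\Lambda^2J_e^2,\,2).
\]
Let $T_{j\to k}$ be the tree of non-backtracking walks of length at most $p$ that begin
with the step $j\to k$. Each of its edges carries an independent copy of the
corresponding coupling.

Fix one pair, or two disjoint pairs, of vertices. We call them the \emph{root edges}
and write $R$ for their vertex set. The \emph{covering forest} consists of the root
edges together with a copy of $T_{j\to k}$ attached at $j$ for every $j\in R$ and every
non-root pair $jk$.

\begin{proposition}\label{prop:cover}
Suppose that $\varepsilon_e\le\varepsilon$ for all $e$ and that
$\sum_j\varepsilon_{ij}\le L$ for all $i$, where $L\ge1$. Let $O=\prod_{i\in R}Z_i$.
Hold the root couplings fixed and average over all others. As a function of the root
couplings,
\[
\E\ev{O}_{\rm graph}-\E\ev{O}_{\rm covering\ forest}
\quad\text{is $(21L)^{2p+1}\varepsilon$-smooth.}
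\]
\end{proposition}

The reason is that averaging makes each edge of a walk cost its variance. Open walks
of a given length then have total weight of order one. A walk that closes a cycle has
one step with few choices, and this costs a factor $\varepsilon$.

\subsection{Scaling rule for parameter transfer}\label{sec:rule}

Let the weights be independent, with means $m_e$ and variances $\sigma_e^2$, and put
$\xi_e=w_e-m_e$. For $0<\delta\le1/16$, call the weights \emph{$\delta$-spread} with
vertex scales $\rho_i>0$ if for every vertex $i$ and every neighbor $j$,
\begin{equation}\label{eq:spread}
(1-\delta)\rho_i^2\le\sum_k\sigma_{ik}^2\le\rho_i^2,\qquad
\sigma_{ij}^2\le\delta\rho_i^2,\qquad
\E\,\tau(\xi_{ij}/\rho_i)\le\delta\,\sigma_{ij}^2/\rho_i^2 .
\end{equation}
For i.i.d.\ weights on any graph with degrees $d_i\ge D$, and $D$ large, one may take
$\rho_i=\sigma\sqrt{d_i}$ and $\delta=\E\xi^4/(\sigma^4D)$. If only the variance is
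finite, dominated convergence still allows $\delta\to0$ as $D\to\infty$.

The rule keeps $\theta$ fixed and chooses the couplings in two steps.
\begin{enumerate}
\item \emph{Center and rescale.} Put
\begin{equation}\label{eq:rule}
\hat w_{ij}=\frac{w_{ij}-m_{ij}}{\max(\rho_i,\rho_j)},\qquad
t_i=1-\sum_j\E\hat w_{ij}^2\in[0,1].
\end{equation}
If every $t_i\le\delta$, use $J=\hat w$.
\item \emph{Otherwise, pad.} Add $\lceil1/\delta\rceil$ extra qubits with $t_i=1$. On
all pairs use $J_{ij}=\hat w_{ij}+b_{ij}\eta_{ij}$, where $\hat w=0$ outside $E$,
$b_{ij}^2=t_it_j/\sum_kt_k$, and the $\eta_{ij}$ are independent uniform signs.
\end{enumerate}
The objective remains $C_w$. For centered weights with equal $\rho_i$, no padding
occurs and the rule is ordinary QAOA. For i.i.d.\ centered weights on a regular graph
it is the root-mean-square rule of~\cite{suresh}. In general it is a multi-angle
circuit~\cite{herrman} that still has only $2p$ parameters. Centering is familiar from
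classical algorithms for dense MaxCut~\cite{montanari}.

\section{Results}

Define
\[
S=-\frac12\sum_{e\in E}\xi_eZ_e,\qquad
\Phi=\sum_{ij\in E}\frac{\sigma_{ij}^2}{\max(\rho_i,\rho_j)} .
\]
For centered weights, $S=C_w-W/2$ is the gain over a random cut.

\begin{theorem}[Transfer to any graph]\label{thm:main}
For every graph with $\delta$-spread weights, every $p$ and every $\theta$, the rule of
Sec.~\ref{sec:rule} gives
\begin{align}
\E\ev{C_w}&=\tfrac12\E W+\nu_p(\theta)\,\Phi+O(K\delta)\Big(\Phi+\sum_e|m_e|\Big),
\label{eq:mean}\\
\E\big\langle(S/\Phi-\nu_p(\theta))^2\big\rangle&=O(K\delta).\label{eq:var}
\end{align}
The implied constants are absolute.

If the girth exceeds $2p+1$, one may instead set $m_e=0$ and $\sigma_e^2=\E w_e^2$,
whatever the true means are. If \eqref{eq:spread} holds with these values and no
padding is needed, then \eqref{eq:mean} holds. This includes deterministic weights.
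\end{theorem}

Equation~\eqref{eq:var} gives concentration over both the weights and the measurement.
For i.i.d.\ weights with finite fourth moment on a $D$-regular graph,
$\Phi=\sigma n\sqrt D/2$ and the error in \eqref{eq:mean} is $O(Kn)$. If the weights
are also centered, the error is $O(K/D)\Phi$. For bounded angles, $K/D\to0$ up to depth
$p=c\log D/\log\log D$, for any $c<1/4$.

The order $1/D$ cannot be improved. Take weights $\pm1$ on a triangle-free
$D$-regular graph, with $p=1$, $\beta=\pi/8$ and $\gamma=1$. Then Eq.~\eqref{eq:p1}
below gives
\[
\ev S/\Phi=\tfrac12\sqrt D\sin(D^{-1/2})\cos^{D-1}(D^{-1/2})
=\nu_1\big(1+\tfrac1{4D}+O(D^{-2})\big).
\]

We next compare transferred parameters with parameters optimized after the weights
have been seen, and with the exact optimum.

\begin{theorem}[Gap to optimization]\label{thm:opt}
Take any sequence of $D$-regular graphs with $D\to\infty$. Draw the weights i.i.d.\
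from a fixed law with mean zero, variance $\sigma^2>0$ and all moments finite. Run
ordinary QAOA at $(\bm\beta,\bm\gamma/(\sigma\sqrt D))$ with $p$ fixed. The following
hold in probability.
\begin{enumerate}
\item[(a)] On every compact box $\Theta\subset\mathbb R^{2p}$,
$\sup_\Theta|\ev S/\Phi-\nu_p|\to0$. If $\theta^*$ maximizes $\nu_p$ on $\Theta$, then
$\max_\Theta r-r(\theta^*)\to0$.
\item[(b)] If $\nu_p(\theta)\ge0$, then
$r(\theta)\ge\frac12+\nu_p(\theta)/(2P_*)-o(1)$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} evaluates (b) at published parameters. The main theorem of the
preprint~\cite{openai} states that $\sup_\theta\nu_p(\theta)\to P_*$ as $p\to\infty$.
Combining it with (b) gives the following. \emph{For every $\epsilon>0$ there is one
parameter vector, independent of the graphs and of the law in Theorem~\ref{thm:opt},
for which $r\ge1-\epsilon$ with probability tending to one.}

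\begin{table}[h]
\centering
\begin{tabular}{|l|cccc|}
\hline
$p$ & 1 & 2 & 3 & 17\\ \hline
$\nu_p$ reported in~\cite{bfmvz} & 0.3033 & 0.4075 & 0.4726 & 0.6773\\
Limiting lower bound on $r$ & 0.698 & 0.766 & 0.809 & 0.943\\ \hline
\end{tabular}
\caption{Guarantees from Theorem~\ref{thm:opt}(b).}\label{tab}
\end{table}

Since the convergence in (a) is uniform, $\sigma$ may be replaced by its empirical
value. Dividing by the mean absolute weight instead evaluates $\nu_p$ at
$\bm\gamma\,\sigma/\E|w|$. This is consistent with the observation in~\cite{source}
that the loss grows with the dispersion of the weights.

The benchmark of~\cite{source} includes Erd\H os--R\'enyi graphs with edge probability
$1/2$ and positive weights. We regard such an instance as a complete graph in which
absent edges have weight zero.

\begin{theorem}[Dense graphs with positive mean]\label{thm:dense}
Give the complete graph i.i.d.\ weights from a fixed law with mean $m>0$, variance
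$\sigma^2>0$ and all moments finite, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] With $J=(w-m)/(\sigma\sqrt{n-1})$ and fixed $p,\theta$, in probability,
\[
\ev{C_w}-\tfrac W2=(\nu_p(\theta)+o(1))\tfrac{\sigma n^{3/2}}2,\qquad
\mathcal C_{\max}-\tfrac W2\le(P_*+o(1))\tfrac{\sigma n^{3/2}}2 .
\]
\item[(b)] Take instead $J=w$, $p=1$ and fixed $\beta$. Let $\gamma$ be a function of
the weights, invariant under relabeling the vertices, with $\gamma\sqrt n\to g$ in
probability. Then
\[
\E\ev{C_w}/\E W\to
\tfrac12-\tfrac14\sin^2(2\beta)\,e^{-g^2\sigma^2}\big(1-e^{-2g^2m^2}\big).
\]
\end{enumerate}
\end{theorem}

By the law of large numbers, the rules of~\cite{source,suresh} fall under (b) with
$g\ne0$ and $\sin2\beta\neq0$. They therefore lose a constant fraction of the total
weight relative to a random cut. The centered rule obtains at least the fraction
$\nu_p/P_*$ of the optimal gain, and by~\cite{openai} this fraction can be made
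arbitrarily close to one.

Finally, consider Cauchy weights, a truncated version of which was the hard case
in~\cite{source}. They have no variance, so Theorem~\ref{thm:main} does not apply, but
Proposition~\ref{prop:cover} does. For standard Cauchy weights and $J=w/D$, integration
gives $\varepsilon_e\le2\Lambda/D$. All $D$-regular graphs have the same covering tree.
At fixed $\theta$, the probability that an edge is cut, given its weight, is therefore
the same on all of them up to $O(1/D)$.

\section{Discussion}

Parameter transfer does not depend on the absence of short cycles. It is enough that
the couplings be independent, centered and individually small, with unit total variance
at every vertex. The rule of Sec.~\ref{sec:rule} arranges this on any graph with spread
weights, and on regular graphs with centered weights it is asymptotically as good as
direct optimization.

The results have limits. The constant $K$ is large, so they give no guarantee at the
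sizes simulated in~\cite{source}. On irregular graphs we determine the value achieved
by the rule but do not claim that the rule is optimal, and padding makes the circuit
dense. Theorem~\ref{thm:opt}(a) concerns bounded rescaled angles; larger angles are
controlled only through (b). For Cauchy weights we prove independence of the graph, but
not transfer from unweighted instances. The preprint~\cite{openai} is used only for the
two consequences with $p\to\infty$, and it gives no bound on the depth required.

\appendix
\section{Details of the analysis}\label{app}

Up to a global phase, layer $l$ applies the commuting \emph{gates}
$\exp(i\gamma_lJ_eZ_e/2)$ and then a mixer. A \emph{correlator} is an inner product of
two states, each prepared by the circuit with some gates deleted and some fixed Pauli
operators inserted. We use three facts throughout.

\begin{enumerate}
\item[(F1)] \emph{Correlators are $1$-smooth.} Differentiating in $J_e$ gives a
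combination of correlators whose coefficients have total modulus at most
$2\sum_l|\gamma_l|/2\le\Lambda$.

\item[(F2)] Let $\Av_e$ average over $J_e$ and let $\Nl_e$ set $J_e=0$. \emph{Both
preserve $M$-smoothness, and $\Av_e-\Nl_e$ maps $M$-smooth functions to
$\varepsilon_eM$-smooth functions.} For mean zero, apply Taylor's theorem to each
$\partial^\alpha f$. For a symmetric law, use in the same way the bound
$|\frac12f(x)+\frac12f(-x)-f(0)|\le M\min(\Lambda^2x^2/2,2)$.

\item[(F3)] \emph{On a tree, a correlator with only $Z$ insertions is even in $J_e$ if
one side of $e$ has no insertion, and odd if one side has exactly one.} To see this,
conjugate by $X$ on all qubits of that side. The initial state, the mixers and the
other gates are unchanged, while $J_e$ and each insertion on that side change sign.
\end{enumerate}

\subsection{Proof that balanced trees share one landscape}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
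We use the path sum of~\cite{bfmvz}. A history of the root is a vector
$a=(a_k)_{k=-p}^p\in\{\pm1\}^{2p+1}$. It lists the $Z$ value of the root in layer $l$ of
the ket ($k=l$), at the measurement ($k=0$), and in layer $l$ of the bra ($k=-l$). Let
$f(a)$ be the product of the root's initial-state and mixer amplitudes. Put
$\Gamma_{\pm l}=\pm\gamma_l/2$ and $\Gamma_0=0$, so that
$\sum_k|\Gamma_k|\le\Lambda$.

For a finite rooted tree $T$ with independent couplings, let $H_T(a)$ be the averaged
overlap of the bra and ket states of the other qubits, given the root history $a$. For
a monomial $\chi$ in the $a_k$, the sum $\sum_af\chi H_T$ is an averaged correlator
with $Z$ insertions at the root. It has modulus at most one, and it equals one for
$\chi=1$. Joining trees at their roots multiplies the functions $H_T$. A single branch
with coupling $J$ and subtree $T'$ has the function
\begin{equation}\label{eq:branch}
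h(a)=\E\sum_bf(b)H_{T'}(b)\exp\Big(iJ\sum_k\Gamma_ka_kb_k\Big).
\end{equation}

Let $\mathcal H$ be the closure of the set of all $H_T$. It contains $1$ and is closed
under products. Define the seminorm
\[
\|u\|=\sup_{\chi,\ H\in\mathcal H}\Big|\sum_af(a)\chi(a)H(a)u(a)\Big| .
\]
Then $\|1\|\le1$, and multiplying by a monomial or by an element of $\mathcal H$ does
not increase the seminorm. For $H\in\mathcal H$ put
\[
G_{kl}[H]=\sum_af(a)H(a)a_ka_l,\qquad
Q[H](a)=\tfrac12\sum_{k,l}\Gamma_k\Gamma_lG_{kl}[H]\,a_ka_l .
\]
Since $|G_{kl}|\le1$ and $|G_{kl}[H]-G_{kl}[H']|\le\|H-H'\|$, we have
\begin{equation}\label{eq:Q}
\|Q[H]u\|\le\tfrac12\Lambda^2\|u\|,\qquad
\|Q[H]-Q[H']\|\le\tfrac12\Lambda^2\|H-H'\| .
\end{equation}
Also $e^{-tQ[H]}\in\mathcal H$ for $t\ge0$. Indeed, take $H_{T_N}\to H$, join
$\lfloor tN\rfloor$ branches with subtree $T_N$ and uniformly signed coupling
$\pm N^{-1/2}$, and expand \eqref{eq:branch} to second order. Define $H^{(0)}=1$ and
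$H^{(m+1)}=e^{-Q[H^{(m)}]}$, which is the iteration of~\cite{bfmvz}.

Let $d_m$ be the supremum of $\|H_T-H^{(m)}\|$ over $\delta$-balanced trees of depth
$m$, so $d_0=0$. Take such a tree of depth $m+1$. Its branches have functions $h_j$,
couplings $J_j$ and subtrees $T_j$. If $J_j$ is fixed at $x$, the sum
$\sum_af\chi Hh_j$ is a function $g(x)$ that is even by (F3) and $1$-smooth by (F1).
Therefore
\[
|g(x)-g(0)-\tfrac12g''(0)x^2|\le\min(\Lambda^4x^4/24,\Lambda^2x^2)\le\Lambda^4\tau(x).
\]
Averaging over $J_j$ gives $\|h_j-1+s_jQ[H_{T_j}]\|\le\Lambda^4\delta s_j$.

Write $Q=Q[H^{(m)}]$. Taylor's formula with integral remainder and \eqref{eq:Q} give
\[
\|e^{-s_jQ}-1+s_jQ\|\le\Lambda^4s_j^2/8,\qquad
\|e^{-tQ}-e^{-Q}\|\le\Lambda^2|1-t|/2\quad(t\ge0).
\]
Replace the factors of $\prod_jh_j$ by $e^{-s_jQ}$ one at a time. At each step all the
other factors lie in $\mathcal H$. Since $\sum_js_j\in[1-\delta,1]$,
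\[
d_{m+1}\le\Lambda^4\delta+\tfrac12\Lambda^2d_m+\tfrac18\Lambda^4\delta
+\tfrac12\Lambda^2\delta\le\tfrac12\Lambda^2d_m+2\Lambda^4\delta .
\]
Hence $d_p\le4\Lambda^{2p+2}\delta$.

For the two trees $T,T'$ of the proposition,
\[
\psi(x)=-\sum_{a,b}f(a)f(b)H_T(a)H_{T'}(b)\,a_0b_0\,e^{ix\sum_k\Gamma_ka_kb_k},
\qquad
\psi'(0)=-i\sum_k\Gamma_kG_{0k}[H_T]\,G_{0k}[H_{T'}] .
\]
So $\psi'(0)$ is within $2\Lambda d_p$ of $\lambda=-i\sum_k\Gamma_kG_{0k}[H^{(p)}]^2$.
The function $\psi$ is odd and $1$-smooth by (F3) and (F1), which gives
$|\psi'(x)-\psi'(0)|\le2\Lambda^3\min(x^2,1)$. Applying these bounds to the regular tree
in \eqref{eq:nu}, with $\delta=1/D$, shows that $\lambda=2\nu_p$. The formula for
$\lambda$ gives continuity and $|2\nu_p|\le\Lambda$.
\end{proof}

\subsection{Proof that short cycles contribute little}

\begin{lemma}[Path expansion, after~\cite{chenlucas}]\label{lem:path}
Let $O$ act on a vertex set $R$, and let $A$ be a vertex set disjoint from $R$. The
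Heisenberg evolution of $O$ through any final portion of the circuit equals
$O_0+\sum_PO_P$, with the following properties.
\begin{itemize}
\item $O_0$ is the evolution with all gates that meet $A$ deleted. It acts trivially on
$A$.
\item $P$ ranges over self-avoiding paths from $R$ to $A$ that have at most $p$ edges
and meet $R$ only in their first vertex.
\item $O_P$ is a signed sum of at most $3^p$ evolutions of $O$ with some gates deleted.
It vanishes whenever a coupling on $P$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Order the gates as the Heisenberg evolution meets them, with a fixed order inside each
layer. The words ``first'' and ``earlier'' refer to this order. Write conjugation by a
gate $g$ as $1+\mathcal D_g$ and expand, keeping all mixers. This gives one term for
each set $\mathcal G$ of gates.

Say that a vertex is \emph{reached before} $g$ if it lies in $R$ or on a gate of
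$\mathcal G$ from an earlier layer. Call $\mathcal G$ \emph{causal} if each
$g\in\mathcal G$ has an endpoint reached before $g$. If some $g$ has none, the term is
zero. Indeed, the maps of one layer commute, so $\mathcal D_g$ can be applied first in
its layer, to an operator that acts trivially on both endpoints of $g$.

The sets that do not meet $A$ sum to $O_0$. For a causal set that meets $A$, let $g_1$
be its first gate meeting $A$. One endpoint $y_1\notin A$ is reached before $g_1$, and
the other endpoint $y_0$ lies in $A$. While $y_i\notin R$, let $g_{i+1}$ be the first
gate of $\mathcal G$ meeting $y_i$. It lies in an earlier layer than $g_i$, and its
other endpoint $y_{i+1}$ is reached before it. The process ends at some $y_m\in R$ with
$m\le p$. The vertices $y_0,\dots,y_{m-1}$ lie outside $R$ and have different first
gates, so $P=(y_m,\dots,y_0)$ is self-avoiding.

A causal set produces a given chain $g_1,\dots,g_m$ exactly when it contains these
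gates, contains no gate that meets $A$ before $g_1$, and contains no gate that meets
$y_i$ before $g_{i+1}$ for $1\le i<m$. Sum over all sets obeying these conditions; the
noncausal ones add zero. The result is the evolution in which the forbidden gates are
deleted, each $g_i$ is replaced by $\mathcal D_{g_i}$, and the other gates are intact.
This is a signed sum of $2^m$ evolutions, and it vanishes if a coupling on $P$ does.
Each $P$ carries at most $\binom pm$ chains, and $\binom pm2^m\le3^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
\emph{Cutting an edge.} Enlarge the graph as follows. For every non-root pair $e=jk$,
attach an independent copy of $T_{j\to k}$ at $j$ and one of $T_{k\to j}$ at $k$. Let
$e'$ and $e''$ be the first edges of these two trees. The deeper couplings of the trees
are always averaged. Define
\[
\Keep_e=\Av_e\Nl_{e'}\Nl_{e''},\qquad \Cut_e=\Nl_e\Av_{e'}\Av_{e''},\qquad
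\Delta_e=\Keep_e-\Cut_e .
\]
These operators act on $\ev O$ for the enlarged graph. Keeping every edge gives the
original graph. Cutting all non-root edges at $R$ gives the covering forest, whether
the other edges are kept or cut. We have
\[
\Delta_e=(\Av_e-\Nl_e)\Nl_{e'}\Nl_{e''}-\Nl_e(\Av_{e'}-\Nl_{e'})\Nl_{e''}
-\Nl_e\Av_{e'}(\Av_{e''}-\Nl_{e''}).
\]
By (F2), $\Delta_e$ multiplies a smoothness constant by at most $3\varepsilon_e$.

\emph{Cancellation at a leaf.} Let $e=jk$ with $k\notin R$. Suppose that every other
edge at $k$ is cut, and that each remaining non-root edge other than $e$ is kept or
cut. If $e$ is kept, the branch hanging from $j$ through $e$ agrees in law with
$T_{j\to k}$ up to depth $p$, and its deeper edges lie outside the light cone of $O$.
If $e$ is cut, the branch is $T_{j\to k}$ and $k$ is disconnected from $R$. The two
averages agree, so applying $\Delta_e$ gives zero. By linearity this remains true when
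some edges away from $k$ carry $\Delta$.

\emph{Telescoping.} For any list of edges,
\begin{equation}\label{eq:tel}
\prod_i\Keep_{e_i}=\prod_i\Cut_{e_i}
+\sum_i\Big(\prod_{h<i}\Cut_{e_h}\Big)\Delta_{e_i}\Big(\prod_{h>i}\Keep_{e_h}\Big).
\end{equation}
Apply \eqref{eq:tel} to the non-root edges at $R$. The first term is the covering
forest. Each other term has $\Delta$ on one edge $v_0v_1$ with $v_0\in R$.

In general, a term has $\Delta$ on the edges of a trail $v_0,\dots,v_m$, and $\Keep$ or
$\Cut$ on every other non-root edge. If $v_m\in R\cup\{v_1,\dots,v_{m-1}\}$, stop and
call the trail \emph{closed}. Otherwise, if $m=p+2$, stop and call it \emph{long}.
Otherwise apply \eqref{eq:tel} to the kept edges at $v_m$. The first term vanishes by
the cancellation at a leaf, and each other term extends the trail by a different edge.
The difference in the proposition is therefore a sum over closed and long trails, each
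of which occurs at most once.

\emph{Closed trails.} There are at most four choices of $v_0$. Each of the first $m-1$
steps has total weight at most $3L$. The last step has at most $p+5$ possible
endpoints, each of weight at most $3\varepsilon$. Summing over $m\le p+2$, the total
smoothness constant is at most
\begin{equation}\label{eq:closed}
12(p+2)(p+5)(3L)^{p+1}\varepsilon .
\end{equation}

\emph{Long trails.} Fix a long trail $\Pi$ and apply Lemma~\ref{lem:path} in the
enlarged graph with $A=\{v_{p+1},v_{p+2}\}$. For the last edge $e$ of $\Pi$, the
operator $O_0$ does not depend on $J_e$, $J_{e'}$ or $J_{e''}$. So $\Delta_e$
annihilates its contribution.

A path $P$ uses no root edge and cannot enter an attached tree. The contribution of
$O_P$ is $3^p$-smooth, and it is annihilated by $\Nl_e$ for each $e\in P$. On an edge
$e\in P\setminus\Pi$, therefore, $\Cut_e$ gives zero and $\Keep_e$ gains a factor
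$\varepsilon_e$ by (F2). The smoothness constant of the term is at most
\[
3^p\prod_{e\in\Pi}3\varepsilon_e\ \sum_P\ \prod_{e\in P\setminus\Pi}\varepsilon_e .
\]
Along $\Pi$, the set $A$ is $p+1$ steps from $R$. Hence $P$ has an edge outside $\Pi$,
and its last such edge ends at one of the $p+3$ vertices of $\Pi$. That step has total
weight at most $(p+3)\varepsilon$. Any other step has total weight at most $L+2\le3L$,
because at most two edges of $\Pi$ meet a vertex. Choosing the start of $P$, its length
and the position of the special step, we bound the sum over $P$ by
$4p^2(p+3)(3L)^{p-1}\varepsilon$. The products $\prod_{e\in\Pi}3\varepsilon_e$ sum to at
most $4(3L)^{p+2}$. Long trails thus contribute at most
\begin{equation}\label{eq:long}
16p^2(p+3)\,3^p(3L)^{2p+1}\varepsilon .
\end{equation}
For $p\ge1$ and $L\ge1$, the sum of \eqref{eq:closed} and \eqref{eq:long} is at most
$7^{2p+1}(3L)^{2p+1}\varepsilon$.
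\end{proof}

\subsection{Proof of the transfer theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x_e=\E\hat w_e^2$, and put $b_e=0$ if there is no padding. Then $x_e\le\delta$ and
$b_e^2\le\delta$. Every sum $\sum_j\E J_{ij}^2$ lies in $[1-\delta,1]$; with padding it
equals $1-t_i^2/\sum_kt_k$. The inequality $\tau(x+y)\le16(\tau(x)+\tau(y))$ and
\eqref{eq:spread} give $\E\tau(J_e)\le16\delta\,\E J_e^2$. So the tree hanging from each
root vertex of a covering forest is $16\delta$-balanced.
Proposition~\ref{prop:cover} applies with $L=\Lambda^2$ and
$\varepsilon=\Lambda^2\delta$, and its error is $(K\delta/\Lambda^2)$-smooth.

\emph{One edge.} Since $\hat w_e$ is centered and independent of $\eta_e$,
\[
\mathsf M_eg:=\E[\hat w_e\,g(J_e)]
=\E\Big[\hat w_e^2\int_0^1g'(b_e\eta_e+t\hat w_e)\,dt\Big].
\]
Hence $\mathsf M_e$ multiplies a smoothness constant by at most $\Lambda x_e$. Let
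$\psi_e$ be the function of Proposition~\ref{prop:tree} for the covering forest of $e$.
We have
\[
\E\big[\hat w_e^2\min((|\hat w_e|+b_e)^2,1)\big]\le2\E\tau(\hat w_e)+2b_e^2x_e
\le4\delta x_e,
\]
and so $\mathsf M_e\psi_e=(2\nu_p+O(\Lambda^{2p+3}\delta))x_e$. Also
$\E\psi_e(J_e)=O(\Lambda^2\delta)$ by (F2), because $\psi_e(0)=0$. Adding the error
from Proposition~\ref{prop:cover} gives
\begin{equation}\label{eq:edge}
\E[\hat w_eF_e]=(2\nu_p+O(K\delta/\Lambda))\,x_e,\qquad \E F_e=O(K\delta).
\end{equation}
Put $\phi_{ij}=\max(\rho_i,\rho_j)\,x_{ij}$, so that $\Phi=\sum_e\phi_e$. Substituting
\eqref{eq:edge} into $\ev{C_w}=W/2+\frac12\sum_e(\xi_e+m_e)F_e$ proves \eqref{eq:mean}.
It also gives $\E\ev S=(\nu_p+O(K\delta/\Lambda))\Phi$.

\emph{Two edges.} As in~\cite{fggz}, concentration follows from the second moment. For
disjoint edges $e,f$, the covering forest has two independent components, and the
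average of $\ev{Z_eZ_f}$ on it is $\psi_e\psi_f$. Applying $\mathsf M_e\mathsf M_f$ to
Proposition~\ref{prop:cover} gives
\[
\E[\xi_e\xi_f\ev{Z_eZ_f}]=(4\nu_p^2+O(K\delta))\,\phi_e\phi_f .
\]
For distinct edges that share a vertex, the left side has modulus at most
$\Lambda^2\phi_e\phi_f$ by (F1). For $e=f$ it equals $\sigma_e^2$.

Let $\rho=\max_i\rho_i$. Since $\sum_j\phi_{ij}\le\rho$, we have
$\sum_{e\cap f\ne\emptyset}\phi_e\phi_f\le2\rho\Phi$. Also
$\sum_e\sigma_e^2\le\rho\Phi$. If $\rho_i=\rho$, then \eqref{eq:spread} gives
\[
\Phi\ge\frac{1-\delta}{2\rho}\sum_j\rho_j^2
\ge\frac{1-\delta}{2\rho\delta}\sum_j\sigma_{ij}^2\ge\frac{\rho}{4\delta}.
\]
So intersecting pairs contribute $O(\Lambda^2\delta)\Phi^2$, and
$\E\ev{S^2}=(\nu_p^2+O(K\delta))\Phi^2$. Together with the first moment and
$|2\nu_p|\le\Lambda$, this proves \eqref{eq:var}.

\emph{Large girth.} If the girth exceeds $2p+1$ and there is no padding, the light cone
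of each edge is a tree. By (F3), $w_eF_e$ is unchanged when any weight, and with it its
coupling, changes sign. Multiplying the weights by independent uniform signs therefore
leaves $\ev{C_w}-W/2$ unchanged. The new weights are centered with variances
$\E w_e^2$, and \eqref{eq:mean} applies to them.
\end{proof}

\subsection{Proof of the bounds on the gap to optimization}

We need an upper bound on the classical optimum. Spin glasses on graphs of large degree
are treated in~\cite{ea,almp}, and the idea of obtaining concavity in the variances
from gauge transformations is taken from~\cite{almp}. We claim no novelty for the next
lemma, and we prove it to keep the paper self-contained.

\begin{lemma}\label{lem:concave}
Let the $g_e$ be independent standard Gaussians, and write $z_e=z_iz_j$ for $e=ij$. Then
$\E\max_z\sum_e\sqrt{s_e}\,g_ez_e$ is concave in $s\ge0$.
\end{lemma}

\begin{proof}
By scaling and continuity, it suffices to show that
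$\Psi(s)=\E\log\sum_z\exp(\sum_e\sqrt{s_e}g_ez_e)$ is concave for $s>0$. Let $\pi_g$ be
the corresponding Gibbs distribution. Along a straight line in $s$, the amplitudes
$a_e=\sqrt{s_e}$ obey $\ddot a_e=-\dot a_e^2/a_e$. Differentiating twice and using
Gaussian integration by parts on the $\ddot a_e$ terms gives
\[
\ddot\Psi=\frac12\sum_{z,z'}\E\Big[\pi_g(z)\pi_g(z')\big((c\cdot g)^2-|c|^2\big)\Big],
\qquad c_e=\dot a_e(z_e-z'_e).
\]
Fix $z,z'$ and weight the law of $g$ by $\pi_g(z)\pi_g(z')$. This weight is log-concave
in $g$. For a standard Gaussian with a log-concave weight, the Brascamp--Lieb
inequality~\cite{bl} gives $\operatorname{Var}(c\cdot g)\le|c|^2$. The substitution
$g_e\mapsto z_ez'_eg_e$ exchanges $\pi_g(z)$ and $\pi_g(z')$, so it preserves the
weighted law. It also reverses the sign of $c\cdot g$, which therefore has mean zero.
Hence every summand is nonpositive.
\end{proof}

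\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Here $J=w/(\sigma\sqrt D)$, $\delta=O(1/D)$ and $S/\Phi=-n^{-1}\sum_eJ_eZ_e$.

(b) Let $y$ be the expected largest eigenvalue of $S/\Phi$ for Gaussian weights.
Averaging the variances over all permutations of the vertices gives variance
$1/(n-1)$ on every pair. By Lemma~\ref{lem:concave}, $y\le P_*+o(1)$.

For general weights we use Lindeberg replacement as in~\cite{carmona}. The function
$(bn)^{-1}\log\sum_z\exp(\pm b\sum_eJ_ez_e)$ is within $(\log2)/b$ of
$n^{-1}\max_z(\pm\sum_eJ_ez_e)$. Its third derivative in each $J_e$ is $O(b^2/n)$.
Replacing the $nD/2$ couplings by Gaussians therefore changes its mean by
$O(b^2D^{-1/2})$. Take $b=D^{1/6}$. By the Efron--Stein inequality, both extreme
eigenvalues of $S/\Phi$ have variance $O(1/n)$. So they equal $\pm y+o(1)$ in
probability.

By \eqref{eq:var}, $\ev S/\Phi\to\nu_p(\theta)$ in probability. Taking $p=1$ shows that
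$y\ge0.3$ for large $D$. It follows that $r=\frac12+\nu_p(\theta)/(2y)+o(1)$, which
proves (b).

(a) Put $Y(\theta)=\ev S/\Phi=n^{-1}\sum_eJ_eF_e$ and $q=2p+2$. Below, $c$ denotes
constants that depend only on $p$, $\Theta$ and the law of the weights. We may enlarge
$\Theta$ so that it has nonempty interior. We claim that every first partial derivative
in $\theta$ satisfies
\begin{equation}\label{eq:grad}
\sup_\Theta\E|\partial Y|^q\le c .
\end{equation}

The derivative of $F_e$ in $\beta_l$ is a sum over vertices $j$ of expectations of the
commutator of $X_j$ with the partly evolved $Z_e$. The derivative in $\gamma_l$ is a
similar sum over edges $f$, with $J_fZ_f/2$ in place of $X_j$. Put $A=\{j\}$ or $A=f$.
If $A$ is disjoint from $e$, apply Lemma~\ref{lem:path}; the term $O_0$ drops out of the
commutator. If $A$ meets $e$, let $P$ be empty. Thus $n\,\partial Y$ is a sum of terms
indexed by $(e,A,P)$. Each term is $J_e$ or $J_eJ_f$ times a $c$-smooth function that
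vanishes when a coupling on $P$ does. The edge $e$, the edges of $P$, and $f$ if
present, form a connected set of at most $p+2$ edges.

Consider a product of $q$ such terms, and let $U$ be the union of their edge sets. The
product is a monomial of degree at most $2q$ times a function that is $c$-smooth with
$q\Lambda$ in place of $\Lambda$. Averaging over any one coupling in $U$ gains a factor
$c/D$:
\begin{itemize}
\item if its power in the monomial is $k\ge2$, because $\E|J|^k\le c/D$;
\item if the power is one, by the bound on $\mathsf M_e$;
\item if the power is zero, by (F2), since the edge then lies on one of the paths.
\end{itemize}
So the expectation of the product has modulus at most $cD^{-|U|}$. The set $U$ has at
most $q$ components and at most $q(p+2)$ edges. There are at most $cn^qD^k$ such sets
with $k$ edges, and each arises from at most $c$ products. This proves \eqref{eq:grad}.

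Since $q>2p$, Morrey's inequality bounds the H\"older seminorm of $Y$ of exponent
$1-2p/q$ by $c\|\nabla Y\|_{L^q(\Theta)}$. By \eqref{eq:grad}, this is bounded in
probability. Convergence on finite nets and the continuity of $\nu_p$ now give
$\sup_\Theta|Y-\nu_p|\to0$. Finally, $\max_\Theta r-r(\theta^*)$ is at most
$2\sup_\Theta|Y-\nu_p|/(2y+o(1))$, which tends to zero.
\end{proof}

\subsection{Proof for dense graphs}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
(a) We have
\[
C_w-\frac W2=S+\frac m4\Big(n-\Big(\sum_iZ_i\Big)^2\Big),\qquad
\Phi=\frac{\sigma n\sqrt{n-1}}2 .
\]
By \eqref{eq:edge} with $\delta=O(1/n)$, the nonnegative quantity $\ev{(\sum_iZ_i)^2}$
has mean $O(n)$. It is therefore $o(n^{3/2})$ in probability, and \eqref{eq:var} gives
the first claim. For the second, $C_w-W/2\le S+mn/4$, and the largest eigenvalue of
$S/\Phi$ is at most $P_*+o(1)$ by the proof of Theorem~\ref{thm:opt}(b).

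(b) The depth-one formula~\cite[Corollary 1]{vij} reads, in our conventions,
\begin{equation}\label{eq:p1}
\begin{aligned}
F_{uv}={}&\tfrac12\sin4\beta\,\sin(\gamma w_{uv})
\Big(\prod_k\cos(\gamma w_{uk})+\prod_k\cos(\gamma w_{vk})\Big)\\
&+\tfrac12\sin^22\beta\Big(\prod_k\cos\big(\gamma(w_{uk}+w_{vk})\big)
-\prod_k\cos\big(\gamma(w_{uk}-w_{vk})\big)\Big),
\end{aligned}
\end{equation}
where $k$ ranges over the vertices other than $u$ and $v$. The first line tends to zero
in probability, and so do $\max_k|\gamma w_{uk}|$ and $\max_k|\gamma w_{vk}|$. By the law
of large numbers, the two products in the second line tend to
$e^{-g^2(\sigma^2+2m^2)}$ and $e^{-g^2\sigma^2}$. By symmetry,
$\E\ev{C_w}/\E W=\frac12+\E[w_{uv}F_{uv}]/(2m)$. Since $|F_{uv}|\le1$, dominated
convergence gives the stated limit.
\end{proof}

\end{document}
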